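\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Integral factorial ratios of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent By a {\sl factorial ratio} we shall mean an expression
$$
u(n)=\frac{(a_1n)!\cdots (a_Kn)!}{(b_1n)!\cdots (b_Ln)!},\qquad \sum_i a_i=\sum_j b_j,
$$
in which the {\sl entries} $a_i$, $b_j$ are natural numbers and common factorials have been cancelled. Its {\sl height} is $D=L-K$, and it is {\sl integral} if $u(n)$ is an integer for every $n$. Our problem is to describe all the integral ratios. For $D=1$ the answer is due to Bober \cite{Bober}, who used work of Rodriguez-Villegas \cite{RV} and of Beukers and Heckman \cite{BH}: there are three infinite families and fifty two sporadic examples. Soundararajan \cite{S1} found an elementary proof of this classification, and obtained restrictions on the ratios of larger height. For $D\ge 2$ one has had necessary conditions on the one hand, and constructions of examples on the other. We shall show that a single construction produces every integral ratio of every height, and we shall determine roughly how often it must be applied.

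The first family of height $1$ consists of the {\sl binomials} $\binom{(a+b)n}{an}$. The other two are related to it by the identities
\begin{align*}
\Big(\frac{(2an)!(2bn)!}{(an)!(bn)!((a+b)n)!}\Big)^2\binom{2(a+b)n}{2an}
&=\binom{2an}{an}\binom{2bn}{bn}\binom{2(a+b)n}{(a+b)n},\\
\Big(\frac{(2an)!(bn)!}{(an)!(2bn)!((a-b)n)!}\Big)^2\binom{2bn}{bn}
&=\binom{2an}{an}\binom{2an}{2bn}\binom{2(a-b)n}{(a-b)n}.
\end{align*}
Each family is thus obtained from a known integral ratio upon dividing by one binomial and taking a square root. This operation, together with multiplication, accounts for all integral ratios.

\begin{theorem}\label{thm1}
The integral factorial ratios form the smallest set $S$ of factorial ratios with the following properties.

1. The constant $1$ and all binomials lie in $S$.

2. If $v$ and $w$ lie in $S$, then so does $vw$.

3. If $u$ is a factorial ratio and $u^2\beta\in S$ for some binomial $\beta$, then $u\in S$.

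\noindent The same is true in any number of variables, with the multiples $an$ of $n$ replaced by non-zero linear forms with non-negative integer coefficients.
\end{theorem}

Let us call a finite sequence of factorial ratios a {\sl construction} if each term is $1$, or a binomial, or the product of two earlier terms (possibly equal), or a ratio $u$ such that $u^2\beta$ is an earlier term for some binomial $\beta$. Each term counts as one {\sl step}. Let $T(D)$ be the least number such that every integral factorial ratio of height $D$ (in one variable) occurs in a construction with at most $T(D)$ steps.

\begin{theorem}\label{thm2}
There is an absolute constant $c$ such that for all $D\ge 1$
$$
2^D\le T(D)\le \exp\big(cD(\log 2D)^3\big).
$$
In particular, $T(D)=\exp(D^{1+o(1)})$ as $D\to\infty$.
\end{theorem}

The upper bound does not involve the size of the entries. Now a construction uses nothing about its entries except one equation $a+b=a'$ for each binomial occurring in it, and any other solution of these equations in natural numbers gives another construction. Every construction therefore proves the integrality of a whole linear family, and by Theorem \ref{thm2} the finitely many patterns with at most $T(D)$ steps account for all the ratios of height $D$. Bober \cite{Bober2} showed that these ratios make up a finite union of linear families, and Theorems \ref{thm1} and \ref{thm2} tell us how the families arise.

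This is a description by generators and operations. It is not a table like the one for $D=1$, and we do not obtain such a table even for $D=2$. Our last result indicates that a much more economical description should not be expected for general $D$.

\begin{theorem}\label{thm3}
Let $G$ be a graph with vertices $1,\ldots,m$, let $k\ge 1$, and put $a_i=10^{i-1}$ and $b=10^m$. The factorial ratio
$$
\binom{2bn}{bn}^{k}\ \prod_{i=1}^m \binom{bn}{a_in}\binom{2a_in}{a_in}^{-1}\prod_{\{i,j\}\text{ an edge}}\binom{(a_i+a_j)n}{a_in}
$$
is integral if and only if $G$ has no independent set with more than $k$ vertices. Consequently, deciding whether a factorial ratio (with entries written in binary) is integral is {\rm coNP}--complete.
\end{theorem}

Thus, unless ${\rm NP}={\rm coNP}$, no classification can supply every integral ratio with a proof of integrality that has polynomial length and can be checked in polynomial time.

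From now on we write factorial ratios additively. Let $[a]$ stand for $(an)!$, so that a ratio is a finite sum $u=\sum_a u_a[a]$ with $u_a\in\Z$ and $\sum_a u_aa=0$. The ratios form a group $\Lambda$. The binomials are the elements $[a+b]-[a]-[b]$, and the letters $\beta$ and $\gamma$ are reserved for them. We continue to refer to the passage from $2u+\beta$ to $u$ as taking a square root. If $u\neq 0$ and $s=\sum a_i=\sum b_j$, then
\begin{equation}\label{1.1}
u=V-W,\qquad V=[s]-\sum_{j=1}^L[b_j],\qquad W=[s]-\sum_{i=1}^K[a_i],
\end{equation}
and the multinomials $V$ and $W$ are sums of $L-1$ and $K-1$ binomials respectively. In particular the binomials generate $\Lambda$. By Landau's criterion \cite{Landau}, $u$ is integral exactly when
\begin{equation}\label{1.2}
f_u(x)=\sum_a u_a\lfloor ax\rfloor=-\sum_a u_a\{ax\}
\end{equation}
is non-negative for all real $x$. For a binomial this function takes only the values $0$ and $1$. So if $2u+\beta$ is integral then $f_u\ge -1/2$, and $u$ is integral. This proves the easy half of Theorem \ref{thm1}.

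For the same reason $u$ is integral whenever $mu+W$ is integral and $W$ is a sum of fewer than $m$ binomials. For instance, Chebyshev's ratio $u=[30]+[1]-[15]-[10]-[6]$ satisfies
$$
30u+\big([30]-30[1]\big)=15\big([30]-2[15]\big)+10\big([30]-3[10]\big)+6\big([30]-5[6]\big),
$$
and $[30]-30[1]$ is a sum of $29$ binomials. One such extraction of roots is not always enough. If $mu+W$ is a sum of binomials, then counting factorials gives $K+L<3D+6$, and this already fails for the two sporadic ratios with $K=4$ and $L=5$.

Theorem \ref{thm1} is proved in Section 2, and most of the rest of the paper concerns Theorem \ref{thm2}. In Section 3 we develop a way of turning proofs by contradiction into constructions, and in Section 4 we apply it to linear inequalities. In Section 5 we show that the entries of an integral ratio of height $D$ are small combinations of only $D^{1+o(1)}$ integers. These results are combined with the geometry of numbers in Section 6. Section 7 treats Theorem \ref{thm3}.

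We close with some remarks on related work. Ways of making new integral ratios from old ones were given by Picon (see \cite{Picon} and the account in \cite{Borisov}) and by Soundararajan \cite{S2}, and further examples appear in Gessel \cite{Gessel}. Bell and Bober \cite{BB} bounded $K+L$ in terms of $D$, and Soundararajan \cite{S1} sharpened their bound and also bounded the dimensions of the families.

In view of \eqref{1.2}, taking a square root is a cut in the sense of integer programming. Chv\'atal \cite{Chvatal} showed that cuts yield all the inequalities valid for the lattice points of a polytope, and Gentile, Ventura and Weismantel \cite{GVW} showed that for bounded problems division by $2$ suffices. Cook, Coullard and Tur\'an \cite{CCT} used the method of Lenstra \cite{Lenstra} to bound the number of cuts needed to prove that a polytope has no lattice points; see also \cite{DT}. Section 6 follows their plan. These results do not apply directly here, because their derivations pass through inequalities such as $f_v\ge -3$, which do not correspond to integral ratios. We must stay among the inequalities $f_v\ge 0$ throughout, and we do so by making a binomial play the part of the constant $1$.

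\section{Proof of Theorem \ref{thm1}}

\noindent In this section only, the entries $a$ are non-zero vectors in $\Z_{\ge 0}^d$, the symbol $[a]$ stands for $(a\cdot n)!$ with $n\in\Z_{\ge 0}^d$, and $ax$ in \eqref{1.2} means $a\cdot x$ with $x\in\R^d$. Both \eqref{1.1} and Landau's criterion hold in this generality. We first characterize the homomorphisms $u\mapsto f_u(x)$; for $d=1$ compare \cite{GLL}.

\begin{lemma}\label{lem2.1}
Let $y:\Lambda\to\Z$ be a homomorphism which takes the value $0$ or $1$ on every binomial. Then for each $v\in\Lambda$ there is an $x\in\R^d$ with $y(v)=f_v(x)$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_d$ be the unit vectors, and for $a=\sum_i a^{(i)}e_i$ put $Y(a)=y([a]-\sum_i a^{(i)}[e_i])$. Then $y(v)=\sum_a v_aY(a)$ for all $v\in\Lambda$. By assumption $Y$ is superadditive and $Y+1$ is subadditive. It is enough to find $x$ with
$$
Y(a)\le a\cdot x<Y(a)+1
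$$
for the finitely many entries $a$ of $v$. If there is no such $x$, then Motzkin's transposition theorem (see \cite[Chapter 7]{Sch}) provides non-negative integers $p_a$ and $q_a$, not all zero, with
$$
\sum_a p_aa=\sum_a q_aa\qquad\text{and}\qquad \sum_a p_aY(a)\ge\sum_a q_a(Y(a)+1).
$$
The common value $s$ of the first two sums is non-zero, and so
$$
\sum_a p_aY(a)\le Y(s)<Y(s)+1\le\sum_a q_a(Y(a)+1),
$$
which is a contradiction.
\end{proof}

Let $S$ be the smallest set with the three properties in the theorem. We have seen that its elements are integral. Since
\begin{equation}\label{2.1}
2^{j+1}w-\beta=2(2^jw-\beta)+\beta,
\end{equation}
we may pass from $2^tw-\beta$ to $w-\beta$ by taking $t$ square roots. Adding a suitable multiple of $w$ beforehand, we see that
\begin{equation}\label{2.2}
w\in S\ \text{ and }\ Mw-\beta\in S\ \text{ for some integer } M\ge 0\quad\Longrightarrow\quad w-\beta\in S.
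\end{equation}

Suppose that some integral ratio is not in $S$. By \eqref{1.1} we can bring it into $S$ by adding binomials one at a time. Hence there are an integral ratio $v\notin S$ and a binomial $\beta$ with $v+\beta\in S$. Call a submonoid $F$ of $S$ {\sl admissible} if $v+\beta\in F$ and $w-\beta\notin S$ for all $w\in F$. By \eqref{2.2} the non-negative multiples of $v+\beta$ form an admissible submonoid, and by Zorn's lemma there is a maximal admissible submonoid $F$. We claim that
\begin{equation}\label{2.3}
z\in S\setminus F\quad\Longrightarrow\quad w+z-\beta\in S\ \text{ for some } w\in F.
\end{equation}
Indeed, maximality gives $w\in F$ and $M\ge 1$ with $w+Mz-\beta\in S$. Then $M(w+z)-\beta\in S$, and \eqref{2.2} applies.

Let $\gamma$ be a binomial not in $F$. By \eqref{2.3} there is $w\in F$ with $z=w+\gamma-\beta\in S$. If $z$ were not in $F$, then a second use of \eqref{2.3} would give $w'\in F$ with $w+w'+\gamma-2\beta\in S$. Upon adding $w+w'$ we would find that $2(w+w'-\beta)+\gamma\in S$, and so $w+w'-\beta\in S$, contrary to admissibility. Therefore $z\in F$.

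Thus, modulo the subgroup $F-F$, every binomial is congruent to $0$ or to $\beta$, and $\Lambda/(F-F)$ is generated by $\beta$. Moreover $\beta$ has infinite order in this group. For if $k\beta=w-w'$ with $k\ge 1$ and $w$, $w'\in F$, then $w-\beta=w'+(k-1)\beta$ would lie in $S$. We obtain a homomorphism $y:\Lambda\to\Z$ which vanishes on $F$, has $y(\beta)=1$, and is $0$ or $1$ on every binomial. As $v+\beta\in F$ we have $y(v)=-1$. By Lemma \ref{lem2.1} the function $f_v$ takes the value $-1$, which contradicts the integrality of $v$. This proves Theorem \ref{thm1}.

\section{The key notion: the cost of a set of hypotheses}

\noindent The argument just given says nothing about the number of steps. To control this number we make the following definition. Throughout this section and the next, $\beta$ is a fixed binomial. All implied constants, here and later, are absolute.

\begin{definition}\label{def3.1}
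Let $\cH$ be a finite set of ratios, not necessarily integral. The cost $C(\cH)$ is the least number (possibly infinite) with the following property. For every ratio $w$, if $w$ and all the ratios $w+\rho$ with $\rho\in\cH$ are given as initial terms, then $w-\beta$ can be reached in at most $C(\cH)$ further steps.
\end{definition}

One should think of $\beta$ as the constant $1$, of each $\rho\in\cH$ as the hypothesis ``$\rho\ge 0$'', and of $C(\cH)$ as the labor needed to derive a contradiction. Enlarging $\cH$ cannot increase the cost. The next lemma shows that hypotheses may be added together, split into cases, and rounded.

\begin{lemma}\label{lem3.2}
Let $\cH$ be a finite set of ratios, and let $\sigma$ be a ratio.

1. If $\cH$ contains $-\beta$, or contains $\gamma-2\beta$ for some binomial $\gamma$, then $C(\cH)\le 2$.

2. Suppose that $\sigma=m_1\rho_1+\cdots+m_p\rho_p$, where each $\rho_i$ is a binomial or an element of $\cH$, and the $m_i$ are non-negative integers with sum at most $M$, where $M\ge 2$. Then
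$$
C(\cH)\le C(\cH\cup\{\sigma\})+O(|\cH|+(p+1)\log M).
$$

3. If $\sigma\in\cH$, then
$$
C(\cH)\le C(\cH\cup\{-\sigma\})+C(\cH\cup\{\sigma-\beta\})+O(|\cH|).
$$

4. If $\cH$ contains $m\sigma-\beta$ and $\sigma+h\beta$, with integers $m$, $h\ge 1$, then
$$
C(\cH)\le C(\cH\cup\{\sigma-\beta\})+O(\log (2mh)).
$$
\end{lemma}

\begin{proof}
Suppose that $w$ and the $w+\rho$ are given. By repeated doubling, the $m$-th multiple of an available ratio can be formed in $O(\log 2m)$ steps.

In part 1 the first case is trivial. In the second case we form $(w+\gamma-2\beta)+w=2(w-\beta)+\gamma$ and take a square root.

In part 2 we may assume that $M$ is a power of $2$. Each $w+\rho_i$ is given, or is made in two steps. Form $Mw$, the ratios $Mw+\rho=(M-1)w+(w+\rho)$ for $\rho\in\cH$, and
$$
Mw+\sigma=\sum_i m_i(w+\rho_i)+\Big(M-\sum_i m_i\Big)w.
$$
Applying Definition \ref{def3.1} to $Mw$, we reach $Mw-\beta$ in at most $C(\cH\cup\{\sigma\})$ further steps. Then \eqref{2.1} yields $w-\beta$.

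In part 3, form $w'=w+(w+\sigma)$, together with $w'-\sigma=2w$ and $w'+\rho=(w+\rho)+(w+\sigma)$ for $\rho\in\cH$. In at most $C(\cH\cup\{-\sigma\})$ further steps we reach $w'-\beta=2w+(\sigma-\beta)$. Now form $2w+\rho$ for $\rho\in\cH$. In at most $C(\cH\cup\{\sigma-\beta\})$ further steps we reach $2w-\beta$, and a square root gives $w-\beta$.

In part 4, put $z=w+\sigma$. We are given $z+h\beta$, and we can form $mz-\beta=(w+m\sigma-\beta)+(m-1)w$. Let $t$ be least with $2^t\ge m(mh+1)$, and write $2^t=qm+s$ with $0\le s<m$. Then $q>sh$, and we can form
$$
2^tz-\beta=q(mz-\beta)+s(z+h\beta)+(q-sh-1)\beta.
$$
By \eqref{2.1} we reach $z-\beta=w+(\sigma-\beta)$, and the claim follows.
\end{proof}

When part 2 is used we shall say that $\sigma$ has been {\sl adjoined}. If $\sigma-k_0\beta\in\cH$ and $k_1\ge k_0$, then by iterating part 3 we obtain
\begin{multline}\label{3.1}
C(\cH)\le\sum_{k_0\le k<k_1}C\big(\cH\cup\{\sigma-k\beta,\ k\beta-\sigma\}\big)\\
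+C\big(\cH\cup\{\sigma-k_1\beta\}\big)+O\big((k_1-k_0)|\cH|\big).
\end{multline}

If $\beta$ is to behave like the constant $1$, then we should also be allowed the hypotheses $\beta-\gamma\ge 0$. We next show that any number of these may be assumed, for a price that is only polynomial in their number.

\begin{proposition}\label{prop3.3}
Let $\Gamma$ be a set of $g$ binomials. Then
$$
C(\cH)\le (g+1)\,C\big(\cH\cup\{\beta-\gamma:\gamma\in\Gamma\}\big)+(g+|\cH|+2)^{O(1)}.
$$
\end{proposition}

\begin{proof}
Write $\Gamma=\{\gamma_1,\ldots,\gamma_g\}$ and $B_j=\gamma_1+\cdots+\gamma_j$, with $B_0=0$. Adjoin $B_g$, and apply \eqref{3.1} with $\sigma=B_g$, $k_0=0$ and $k_1=g+1$.

Consider first one of the $g+1$ cases in which $k\beta-B_g$ is a hypothesis, with $0\le k\le g$. Given $\gamma\in\Gamma$ we may adjoin $j\beta-\gamma$ with $j=\max(k,1)$. If $j\ge 2$, apply part 3 of Lemma \ref{lem3.2} to this hypothesis. In the branch with $\gamma-j\beta$ we adjoin $\gamma-2\beta$ and finish by part 1. In the other branch we have $(j-1)\beta-\gamma$. Continuing in this way we arrive at $\beta-\gamma$. Once this has been done for every $\gamma\in\Gamma$, the remaining cost is at most $C(\cH\cup\{\beta-\gamma:\gamma\in\Gamma\})$.

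There remains the case in which $B_g-(g+1)\beta$ is a hypothesis. Suppose more generally that $B_j-(j+1)\beta$ is a hypothesis for some $j\ge 1$. Adjoin $B_{j-1}$, and apply \eqref{3.1} with $\sigma=B_{j-1}$, $k_0=0$ and $k_1=j$. For each $k<j$ we finish by adjoining
$$
\gamma_j-2\beta=(B_j-(j+1)\beta)+(k\beta-B_{j-1})+(j-1-k)\beta.
$$
We are left with the hypothesis $B_{j-1}-j\beta$. Descending in $j$ we reach the hypothesis $B_0-\beta=-\beta$, and part 1 applies.

Altogether Lemma \ref{lem3.2} has been used $O((g+1)^3)$ times, always with coefficients of size $O(g+1)$, and the proposition follows.
\end{proof}

\section{Inequalities on the unit cube}

\noindent Let $E$ be a set of $N\ge 2$ natural numbers. The ratios with all entries in $E$ form a lattice $\Lambda_E\subset\Z^E$ of rank $N-1$. Let $U=(0,1)^E$ be the open unit cube. Guided by \eqref{1.2}, for $\xi\in\Lambda_E$ and $\phi\in\R^E$ we put
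$$
\xi^*(\phi)=-\sum_{a\in E}\xi_a\phi_a.
$$
By a {\sl form} we mean a function $\rho=\xi^*+h$ with $\xi\in\Lambda_E$ and $h\in\Z$. Its {\sl size} is the largest of $|h|$ and the $|\xi_a|$. To this form we attach the ratio $\widetilde\rho=\xi+h\beta$. The map $\rho\mapsto\widetilde\rho$ is additive. In what follows $H\ge 3$.

\begin{lemma}\label{lem4.1}
Let $\rho$ be a form of size at most $H$ which is positive on $U$. There is a set $\Gamma$ of $O(N\log H)$ binomials, independent of $\beta$, such that $\widetilde\rho-\beta$ is a combination of $\beta$ and the ratios $\gamma$ and $\beta-\gamma$ ($\gamma\in\Gamma$), with non-negative integer coefficients whose sum is at most $3NH$.
\end{lemma}

\begin{proof}
Write $\rho=\xi^*+h$. If $\xi=0$ then $h\ge 1$, and there is nothing to prove. Otherwise let $K$ be the sum of the positive coefficients of $\xi$. The infimum of $\xi^*$ on $U$ is $-K$, and so $h\ge K$. Write $\xi=V-W$ as in \eqref{1.1}, with $W=\gamma_1+\cdots+\gamma_{K-1}$. Then
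$$
\widetilde\rho-\beta=V+\sum_{i=1}^{K-1}(\beta-\gamma_i)+(h-K)\beta.
$$
It remains to arrange that few distinct binomials occur in $V$ and $W$. Put $M_k=[ka]-k[a]$. Both $M_{2k}-2M_k$ and $M_{k+1}-M_k$ are binomials, and so $M_k$ is a sum of $k-1$ binomials of which only $O(\log 2k)$ are distinct. Each of $V$ and $W$ is a sum of at most $N$ ratios of this kind, with $k\le H$, and fewer than $N$ further binomials.
\end{proof}

\begin{proposition}\label{prop4.2}
Let $\rho_1,\ldots,\rho_j$ and $\sigma$ be forms of size at most $H$, with $j\le 2N$. Suppose that $\sigma$ is positive at every point of $U$ where all the $\rho_i$ are non-negative. Then there is a set $\Gamma$ of at most $(N\log H)^{O(1)}$ binomials, independent of $\beta$, with the following property. If $\cH$ contains all the $\widetilde\rho_i$ and all the $\beta-\gamma$ with $\gamma\in\Gamma$, then
$$
C(\cH)\le C(\cH\cup\{\widetilde\sigma-\beta\})+O(|\cH|)+(N\log H)^{O(1)}.
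$$
\end{proposition}

\begin{proof}
The system $0<\phi_a<1$, $\rho_i(\phi)\ge 0$, $\sigma(\phi)\le 0$ has no solution. By Motzkin's theorem there are non-negative numbers $m$, $m_i$, $\nu$, $\nu_a$, $\nu_a'$ with $\nu+\sum_a(\nu_a+\nu'_a)=1$ such that, identically in $\phi$,
\begin{equation}\label{4.1}
m\sigma(\phi)-\sum_i m_i\rho_i(\phi)=\nu+\sum_{a\in E}\big(\nu_a\phi_a+\nu_a'(1-\phi_a)\big).
\end{equation}
These conditions are $N+2$ linear equations in the multipliers, with integer coefficients of size at most $H$. Choose a basic non-negative solution and clear denominators. By Cramer's rule we obtain non-negative integers $m$, $m_i\le (NH)^{O(N)}$ for which the left side of \eqref{4.1} is positive on $U$.

Apply Lemma \ref{lem4.1} to this form, and add $\sum_i m_i\widetilde\rho_i$. This shows that $m\widetilde\sigma-\beta$ may be adjoined. If $m=0$ we finish by part 1 of Lemma \ref{lem3.2}. Otherwise put $h=(N+1)H$. The form $\sigma+h+1$ is positive on $U$, and a second use of Lemma \ref{lem4.1} allows us to adjoin $\widetilde\sigma+h\beta$. Part 4 of Lemma \ref{lem3.2} now completes the proof, with $\Gamma$ the union of the two sets given by Lemma \ref{lem4.1}.
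\end{proof}

\section{The additive structure of the entries}

\noindent An integral ratio of height $D$ has $K+L\ll D^2(\log 2D)^2$ by \cite{BB} (see \cite[Theorem 1.2]{S1} for a sharper bound). We need only the weaker estimate
\begin{equation}\label{5.1}
K+L\ll D^3.
\end{equation}
The argument of the next section is exponential in the dimension in which it is carried out. To reach the exponent $D^{1+o(1)}$ we must therefore work with far fewer than $K+L$ variables, and the following proposition makes this possible.

\begin{proposition}\label{prop5.1}
Let $u$ be an integral ratio of height $D\ge 1$, and put $Q=20D^2$. There are distinct natural numbers $\lambda_1,\ldots,\lambda_r$, with $1\le r\ll D(\log 2D)^2$, such that every entry $a$ of $u$ can be written as
$$
a=\sum_{i=1}^r c_{a,i}\lambda_i\qquad\text{with integers } |c_{a,i}|\le Q.
$$
\end{proposition}

\begin{proof}
Put $\psi(x)=1/2-\{x\}$ and $F(x)=f_u(x)-D/2=\sum_a u_a\psi(ax)$. Away from its jumps $F$ is odd, and it is at least $-D/2$. Hence $|F|\le D/2$. The Fourier series of $\psi$ gives
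$$
F(x)\sim\frac1\pi\sum_{m\ge 1}g(m)\sin (2\pi mx),\qquad g(m)=\sum_{k|m}\frac{u_{m/k}}{k},
$$
and Parseval's formula shows that $\sum_m g(m)^2\le \pi^2D^2/2\le 5D^2$.

By M\"obius inversion $u_a=\sum_{k|a}\mu(k)g(a/k)/k$. By Cauchy's inequality the terms with $k>Q$ contribute at most $(5D^2/Q)^{1/2}=1/2$. Put
$$
\eta=\frac{1}{2(1+\log Q)},\qquad \mathcal{M}=\{m:|g(m)|\ge\eta\}.
$$
It follows that every entry of $u$ is of the form $km$ with $k\le Q$ and $m\in\mathcal{M}$. Note also that $|\mathcal{M}|\le 5D^2/\eta^2$.

Let $\{\lambda_1,\ldots,\lambda_r\}$ be a maximal subset of $\mathcal{M}$ satisfying no non-trivial linear relation with coefficients $0$, $\pm1$. Every element of $\mathcal{M}$ is then a combination of the $\lambda_i$ with coefficients $0$, $\pm 1$, and it only remains to bound $r$. For this we use Riesz products depending on a parameter, in the manner of M\'ela \cite{Mela}. Let $\epsilon_i$ be the sign of $g(\lambda_i)$, and put
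$$
R_t(x)=\prod_{i=1}^r\big(1+t\epsilon_i\sin (2\pi\lambda_ix)\big),\qquad \Phi(t)=\int_0^1F(x)R_t(x)\,dx.
$$
Then $\Phi$ is a real polynomial with
\begin{equation}\label{5.2}
\Phi'(0)=\frac1{2\pi}\sum_{i=1}^r|g(\lambda_i)|\ge\frac{r\eta}{2\pi}.
\end{equation}
For $-1\le t\le 1$ the function $R_t$ is non-negative with mean $1$, and so $|\Phi(t)|\le D/2$.

For complex $t$ with $|t|\le 1$, the Fourier coefficients of $R_t$ are majorized by those of $\prod_i(1+\cos (2\pi\lambda_ix))$. The latter function is also non-negative with mean $1$, so these coefficients are at most $1$ in size. At most $3^r$ of them are non-zero. Therefore for any natural number $a$
$$
\Big|\int_0^1\psi(ax)R_t(x)\,dx\Big|\le\frac1\pi\sum_{k\le 3^r}\frac1k\le r.
$$
Thus $\Phi$ is bounded by $A=r(K+L)$ on the unit disc, and so are all its coefficients. By \eqref{5.1} and the bound for $|\mathcal{M}|$ we have $\log A\ll\log 2D$.

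Truncate $\Phi$ at degree $J=\lceil\log_2A\rceil\ge 1$. On $[-1/2,1/2]$ this changes $\Phi$ by at most $A2^{-J}\le 1$. Bernstein's inequality, applied to the truncated polynomial on that interval, gives
$$
|\Phi'(0)|\le 2J(D/2+1)\ll D\log 2D.
$$
Comparing this with \eqref{5.2}, we find that $r\ll D(\log 2D)^2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\subsection{A tree of cases}
Let $u$ be an integral ratio of height $D$, and keep the notation of Proposition \ref{prop5.1}. Let $E$ consist of the entries of $u$ and the numbers $\lambda_i$, so that $N=|E|\le (2D)^{O(1)}$.

We build a tree. A node at level $j$ is a sequence $(\xi_1,k_1),\ldots,(\xi_j,k_j)$, where $\xi_1,\ldots,\xi_j$ form part of a basis of $\Lambda_E$, the $k_i$ are integers, and the set
$$
P=\{\phi\in U:\ u^*(\phi)<0,\ \ \xi_i^*(\phi)=k_i\ \text{ for } 1\le i\le j\}
$$
is non-empty. The root is the empty sequence.

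Note that $j<N-1$ at every node. Otherwise $\xi^*(\phi)$ would be an integer for all $\xi\in\Lambda_E$ and $\phi\in P$. The annihilator of $\Lambda_E$ in $(\R/\Z)^E$ is the circle of points $(ax)_{a\in E}$, and so we would have $\phi_a=\{ax\}$ for some real $x$ and all $a\in E$. But then $f_u(x)=u^*(\phi)<0$, which is impossible.

At each node we shall choose $\xi_{j+1}$ so that $\xi_1,\ldots,\xi_{j+1}$ is again part of a basis. Since $P$ is convex and is open in the affine space defined by the equations $\xi_i^*=k_i$, the set $\xi_{j+1}^*(P)$ is a bounded open interval. The children of the node are obtained by appending $(\xi_{j+1},k)$, where $k$ runs over the integers in this interval. There may be no such integers, in which case the node is a leaf.

\begin{lemma}\label{lem6.1}
The choices can be made so that the tree has at most $(2D)^{O(r)}$ nodes, and all the chosen ratios have coefficients of size at most $\exp((2D)^{O(r)})$.
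\end{lemma}

\begin{proof}
For $\xi_1,\ldots,\xi_{N-r}$ we take, in a fixed order, the ratios
$$
\tau_a=[a]-\sum_{i=1}^rc_{a,i}[\lambda_i],\qquad a\in E\setminus\{\lambda_1,\ldots,\lambda_r\}.
$$
They form part of a basis, since their span is complementary to the lattice of ratios with entries among the $\lambda_i$. Put $\ell_a(\phi)=\sum_ic_{a,i}\phi_{\lambda_i}$. If $\phi\in U$ and $\tau_a^*(\phi)=k$, then $k<\ell_a(\phi)<k+1$. Hence a node at a given level $j\le N-r$ is determined by the position of $(\phi_{\lambda_1},\ldots,\phi_{\lambda_r})$, for any one $\phi\in P$, relative to the hyperplanes $\ell_a=k$ with $k\in\Z$ and $|k|\le rQ$. Now $M$ hyperplanes divide $\R^r$ into at most $(M+1)^r$ regions, and here $M\le N(2rQ+1)$. So each of these levels has at most $(2D)^{O(r)}$ nodes. The coefficients used so far are at most $(2D)^{O(1)}$.

Now take a node with $j\ge N-r$. Complete $\xi_1,\ldots,\xi_j$ to a basis of $\Lambda_E$ by $\zeta_1,\ldots,\zeta_d$, where $1\le d<r$. The image of $P$ under $(\zeta_1^*,\ldots,\zeta_d^*)$ is a bounded open convex set in $\R^d$. It contains no integer point, by the argument that gave $j<N-1$. The flatness theorem of Kannan and Lov\'asz \cite{KL} states that such a set has width $O(d^2)$ with respect to some non-zero integer linear functional, which may be taken to be primitive. Let $\xi_{j+1}$ be the corresponding combination of the $\zeta_i$. Then $\xi_{j+1}^*(P)$ has length $O(r^2)$, and the node has $O(r^2)$ children. There are fewer than $r$ levels of this kind, and the bound on the number of nodes follows.

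Lastly we bound the coefficients of $\xi_{j+1}$. Let $H\ge 3$ bound the sizes of $u^*$ and of the forms $\xi_i^*-k_i$ with $i\le j$. We may change $\xi_{j+1}$ by an integer combination of $\xi_1,\ldots,\xi_j$, since this merely translates the interval $\xi_{j+1}^*(P)$. So we may assume that the orthogonal projection of $\xi_{j+1}$ on their span is $\sum_i t_i\xi_i$ with $0\le t_i<1$. Then $|\xi_{j+1}\cdot\xi_i|\le N^2H^2$ for $i\le j$.

The closure of $P$ is a polytope of dimension $N-j$ in the closed unit cube, and the coordinates of each vertex have a common denominator of at most $(NH)^N$. Choose $N-j$ linearly independent differences of vertices. Their inner products with $\xi_{j+1}$ are $O(r^2)$, and together with $\xi_1,\ldots,\xi_j$ they form a basis of $\R^E$. Clearing denominators and using Cramer's rule, we find that the coefficients of $\xi_{j+1}$ are at most $(NH)^{O(N^2)}$ in size. The same then holds for the integers $k$ at the children. Thus $\log H$ is multiplied by at most $N^{O(1)}$ at each of fewer than $r$ levels, which proves the lemma.
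\end{proof}

\subsection{The upper bound}
Let $\beta$ be any binomial. We shall show that
\begin{equation}\label{6.1}
C(\{-u-\beta\})\le (2D)^{O(r)}.
\end{equation}
Attach to each node the forms $-u^*-1$ and $\pm(\xi_i^*-k_i)$ for $1\le i\le j$. Any point of $U$ at which these are all non-negative lies in $P$. Write $\xi=\xi_{j+1}$ and $\xi^*(P)=(\alpha_0,\alpha_1)$, and put $\kappa_0=\lfloor\alpha_0\rfloor+1$ and $\kappa_1=\lceil\alpha_1\rceil$. The children correspond to the integers $\kappa_0\le k<\kappa_1$.

We use Proposition \ref{prop4.2} twice at each node. The first time, the $\rho_i$ are the attached forms and $\sigma=\xi^*-\kappa_0+1$. The second time, the $\rho_i$ are the attached forms together with $\xi^*-\kappa_1$. No point of $U$ makes all of these non-negative, and so we may take $\sigma=0$. Let $\Gamma$ be the union of the sets of binomials that arise, over all nodes. By Lemma \ref{lem6.1} we have $|\Gamma|\le (2D)^{O(r)}$.

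To each node associate the set of hypotheses
$$
\cH=\{-u-\beta\}\cup\{\pm(\xi_i-k_i\beta):1\le i\le j\}\cup\{\beta-\gamma:\gamma\in\Gamma\}.
$$
The first use of Proposition \ref{prop4.2} allows us to add the hypothesis $\xi-\kappa_0\beta$. Then \eqref{3.1} reduces us to the children, and to one further case with the hypothesis $\xi-\kappa_1\beta$. In that case the second use of Proposition \ref{prop4.2} produces the hypothesis $-\beta$, and we finish by part 1 of Lemma \ref{lem3.2}. Thus the cost at a node exceeds the sum of the costs at its children by at most $(2D)^{O(r)}$. Summing over the tree, we see that the cost at the root is at most $(2D)^{O(r)}$. Proposition \ref{prop3.3} now gives \eqref{6.1}.

By \eqref{1.1} there are binomials $\beta_1,\ldots,\beta_{K-1}$ such that, with $w_i=u+\beta_1+\cdots+\beta_i$, the ratio $w_{K-1}$ is a sum of $L-1$ binomials. Construct $w_{K-1}$ and all the partial sums $\beta_1+\cdots+\beta_i$, including the empty sum, in $O(K+L)$ steps. Suppose that $w_i$ has been constructed, with $i\ge 1$. Then
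$$
w_i+(-u-\beta_i)=\beta_1+\cdots+\beta_{i-1}
$$
is also available. By \eqref{6.1} with $\beta=\beta_i$, we reach $w_i-\beta_i=w_{i-1}$ in $(2D)^{O(r)}$ further steps. In view of \eqref{5.1}, we arrive at $w_0=u$ in $(2D)^{O(r)}$ steps altogether. Since $r\ll D(\log 2D)^2$, this is the upper bound in Theorem \ref{thm2}.

\subsection{The lower bound}
We extend Chebyshev's example using Sylvester's sequence, a familiar source of extremal lattice simplices (see \cite{ZPW}). Put $p_1=2$ and $p_{i+1}=p_1\cdots p_i+1$ for $1\le i\le D$. Put $q=p_1\cdots p_{D+1}$, $p_{D+2}=q-1$ and $s=q(q-1)$. The $p_i$ are pairwise coprime with product $s$, and
$$
\sum_{i=1}^{D+2}\frac1{p_i}=1-\frac1q+\frac1{q-1}=1+\frac1s.
$$
Also $q\ge 6^{2^{D-1}}$, so that $s\ge q^2/2\ge 3^{2^D}$. The ratio
$$
u=[s]+[1]-\sum_{i=1}^{D+2}[s/p_i]
$$
has height $D$. It is integral, because
$$
su+\big([s]-s[1]\big)=\sum_{i=1}^{D+2}\frac{s}{p_i}\big([s]-p_i[s/p_i]\big),
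$$
and $[s]-s[1]$ is a sum of $s-1$ binomials.

Suppose that $u$ occurs in a construction with $t$ steps. At most $t$ binomials are used in it, either as terms or in taking square roots. Let $A$ be the set of their entries. Every term of the construction is a rational combination of these binomials, and so has its entries in $A$. Call $\theta:A\to\R$ a {\sl solution} if $\theta(a+b)=\theta(a)+\theta(b)$ for each binomial $[a+b]-[a]-[b]$ that is used. For example, $\theta(a)=a$ is a solution. For any solution and any term $v$ we have $\sum_av_a\theta(a)=0$. Moreover $\sum_av_a\lfloor\theta(a)\rfloor$ is $0$ or $1$ for each binomial used, and so by induction it is non-negative for every term. Taking $v=u$, we see that every solution satisfies
\begin{equation}\label{6.2}
\sum_{i=1}^{D+2}\{\theta(s/p_i)\}\ge\{\theta(s)\}.
\end{equation}

Let $\delta$ be a solution with $\delta(s)=0$. We claim that $\delta(s/p_i)=0$ for each $i$. If not, then after changing the sign of $\delta$ we may assume that $\delta(s/p_i)>0$. Choose an integer $k$ with $k\equiv 0\bmod p_i$ and $k\equiv 1\bmod p_l$ for all $l\neq i$, and consider the solution
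$$
\theta(a)=\frac{a(k-\epsilon^2)}{s}+\epsilon\,\delta(a).
$$
As $\epsilon\to 0^+$ we have $\{\theta(s)\}\to 1$, $\{\theta(s/p_i)\}\to 0$, and $\{\theta(s/p_l)\}\to 1/p_l$ for $l\neq i$. The left side of \eqref{6.2} therefore tends to $1+1/s-1/p_i<1$. This contradiction proves the claim, and it follows that $\delta(1)=0$ as well.

Given any solution $\theta$, apply this to $\delta(a)=\theta(a)-a\theta(s)/s$. We find that $\theta(s)=s\theta(1)$. Now the solutions are defined by at most $t$ equations, and in each equation the absolute values of the coefficients add up to $3$. By Cramer's rule the space of solutions is spanned by integer solutions bounded by $3^t$. One of these has $\theta(1)\neq 0$, and so $s\le|\theta(s)|\le 3^t$. Hence $t\ge 2^D$, which completes the proof of Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}

\noindent Let $u$ be the ratio in the theorem, and let $\alpha$ be the largest size of an independent set in $G$. Given $x$, put $\phi=\{bx\}$, $\phi_i=\{a_ix\}$, and $I=\{i:\phi_i\ge 1/2\}$. From \eqref{1.2} we find that
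$$
f_u(x)=k\lfloor 2\phi\rfloor+\#\{i:\phi_i>\phi\}-|I|+\#\{\text{edges }\{i,j\}:\phi_i+\phi_j\ge 1\}.
$$
If $\phi<1/2$, then the second term is at least $|I|$ and $f_u(x)\ge 0$. Suppose that $\phi\ge 1/2$. The last term is at least the number of edges inside $I$. This number is at least $|I|-\alpha$, because deleting one end of each such edge leaves an independent set. So $f_u(x)\ge k-\alpha$, and $u$ is integral when $\alpha\le k$.

Conversely, take an independent set with $\alpha$ vertices. Let $x$ have the decimal expansion $0.d_1\cdots d_m9$, where $d_i=5$ if $i$ lies in this set and $d_i=0$ otherwise. Then $\phi=0.9$, while $0.5\le\phi_i<0.6$ for $i$ in the set and $\phi_i<0.1$ for all other $i$. Hence $f_u(x)=k-\alpha$, and $u$ is not integral when $\alpha>k$.

We may restrict to $k\le m$, and then the entries of $u$ can be written down in time polynomial in $m$. Deciding whether $\alpha>k$ is NP--complete \cite{Karp}, and so deciding integrality is coNP--hard. Finally, for any ratio $v$ the function $f_v$ is a right continuous step function of period $1$, whose jumps lie at fractions $j/a$ with $a$ an entry of $v$. If $v$ is not integral, then $f_v(j/a)<0$ for such a fraction with $0\le j<a$, and this can be verified in polynomial time. Thus the problem lies in coNP.

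\end{document}
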